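# Rational or natural boundary: a decidable dichotomy for generating functions of probabilistic programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klinkenberg, Batz, Kaminski, Katoen, Moerman and Winkler asked which probabilistic programs have a rational generating function, and showed that homogeneous-bounded loops do. We answer the question for all programs built from addition, multiplication, comparisons with constants, congruence tests, coin flips and arbitrarily nested loops. For rational coin biases, either the output distribution is that of a homogeneous-bounded loop, or its generating function has a natural boundary and is not even D-finite. Deciding which case holds is PSPACE-complete. No termination assumption is needed.

## 1. Introduction

### Previous results

Klinkenberg et al. [1] give probabilistic programs a semantics in terms of probability generating functions (PGFs). They call a loop *homogeneous-bounded* (HB) if its body has finitely many outcomes on each state satisfying the guard, and each variable either is bounded by the guard or acts as an increment-only counter that the guard ignores. Their Proposition 1 says that a loop outputs a multivariate discrete phase-type distribution exactly when it is equivalent to an HB loop that terminates almost surely on the given input. A *phase-type* distribution is the law of the total reward vector collected by a finite absorbing Markov chain. Its PGF is rational.

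That proposition gives no way to recognise the programs equivalent to an HB loop. It also leaves open whether other programs have rational or algebraic PGFs. The main later results are as follows.

- Chen, Katoen, Klinkenberg and Winkler [2] show that *loop-free* programs in their language ReDiP preserve rational PGFs. They decide whether a loop is equivalent to a loop-free specification, provided it terminates almost surely on all inputs. Geißler and Winkler [3] treat loop-free programs by weighted automata.
- Gao et al. [4] extend HB rationality to classical-quantum loops, without assuming termination.
- Boreale, Collodi and Pompa Di Gregorio [5] obtain algebraic runtime PGFs for loops with one decrementable counter.
- Further methods for finding or certifying closed forms of loops appear in [6, 7, 8]. I have seen only excerpts of these three papers.

To my knowledge, neither a decidable necessary and sufficient criterion for rationality nor a natural-boundary theorem was known for the following class.

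### Results

A program is *subtraction-free* if it is generated by the grammar

$$
\begin{aligned}
P &::= \mathtt{skip}\mid x:=E\mid P;P\mid \{P\}[\theta]\{P\}\mid \mathtt{if}\,(G)\,\{P\}\,\mathtt{else}\,\{P\}\mid \mathtt{while}\,(G)\,\{P\},\\
E &::= c\mid x\mid E+E\mid E\cdot E,\\
G &::= E<c\mid E\equiv c \ (\mathrm{mod}\ m)\mid \neg G\mid G\wedge G .
\end{aligned}
$$

Variables range over $\mathbb N$, and $c\in\mathbb N$, $m\ge1$, $\theta\in[0,1]$ are constants. Unbounded variables may be tested, reset, copied, added and multiplied inside loops.

Every HB loop is equivalent to such a program. Its guard is a finite set of valuations of the bounded variables. On each valuation the body either diverges or takes one of finitely many outcomes, and each outcome sets the bounded variables to constants and adds constants to the counters.

Fix an input state $\sigma$ and designate $k\ge1$ variables as outputs. For $n\in\mathbb N^k$, let $\mu(n)$ be the probability of terminating with output $n$, and write $|n|=\sum_i n_i$. Put

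$$
F(X)=\sum_n\mu(n)X^n,\qquad f(z)=F(z,\dots,z),\qquad T(r)=\sum_{|n|\ge r}\mu(n).
$$

A power series is *rational* if it is a quotient of polynomials whose denominator does not vanish at $0$.

**Theorem 1 (dichotomy).** For every subtraction-free program and every input, exactly one of the following holds.

- **(R)** $F$ is the termination probability times a phase-type PGF. It is rational, it is the output PGF of an HB loop with $k$ counters and one control variable, and $T(r)\le Ce^{-cr}$ for some $C,c>0$.
- **(N)** $T(r)\ge e^{-C\sqrt r}$ for some $C$ and all $r\ge1$, and $F$ is not rational. If the coin biases are rational, then the unit circle is a natural boundary of $f$, and $F$ is neither algebraic nor D-finite.

Which case holds does not depend on the values of the biases lying in $(0,1)$.

**Theorem 2 (decidability).** For subtraction-free programs with rational biases and constants in binary, deciding whether $F$ is rational is PSPACE-complete. So is deciding whether $F$ is rational for every input. In case (R), the rational function and the HB loop are computable.

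Thus, within this class, the sufficient condition of [1] is also necessary, even for D-finiteness, and it can be tested. The exponent $\sqrt r$ is optimal, as the square of a geometric variable shows.

Two programs are equivalent on all inputs exactly when they have the same *second-order PGF* $\mathcal K(U,X)=\sum_\sigma U^\sigma F_\sigma(X)$ [2].

**Corollary 3.** For a subtraction-free program with rational biases, one can decide whether $\mathcal K$ is rational, and compute it if so. Hence equivalence with any specification $\mathcal K\in\mathbb Q(U,X)$ is decidable, with nested loops and without a termination assumption.

ReDiP also has decrements and i.i.d. sums, so Corollary 3 does not subsume the result of [2]. Section 6 shows that either construct destroys the dichotomy.

### Method and credit

Section 3 uses pumping patterns in the style of Weber and Seidl [9]. The principle that linear growth forces finite-state behaviour is known for tree transducers [10]. We prove directly the version needed for the tail and complexity bounds.

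The main new argument is the natural-boundary proof in Sections 4 and 5. Such dichotomies are known for integer power series (Pólya–Carlson) and for Mahler functions (Randé). Neither applies to our programs in general. We express $f(z^5)$ through the resolvent of an infinite matrix and continue that resolvent $p$-adically. The continuation imitates the geometric proof of the HVZ theorem for many-body Schrödinger operators [11].

## 2. Executions as circuits

A *circuit automaton* is a finite directed multigraph with positive edge weights, a start vertex $\iota$, a final vertex $\tau$ without outgoing edges, and $d$ registers. Each edge is either *silent* or carries one of the following gates, with specified, distinct input and output registers.

| gate | input values | output values |
|---|---|---|
| $\mathrm{const}_c$, $c\ge1$ | none | $c$ |
| fork | $a$ | $a,\ a$ |
| add | $a,\ b$ | $a+b$ |
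| mul | $a,\ b$ | $ab$ |
| $\mathrm{emit}_j$ | $a$ | none; $a$ is added to output coordinate $j$ |

A gate empties its input registers and fills its output registers. A *run* is a path from $\iota$ to $\tau$. We require the following on every run:

- all registers are empty at the start and at the end;
- each gate finds its input registers full and its output registers empty;
- both inputs of every mul gate are at least $2$.

A run $\gamma$ has a weight $w(\gamma)$, the product of its edge weights, and an output $\mathrm{out}(\gamma)\in\mathbb N^k$.

**Lemma 4.** From a subtraction-free program and an input one can construct a circuit automaton with

$$F(X)=\sum_\gamma w(\gamma)X^{\mathrm{out}(\gamma)}.$$

It has polynomially many registers, its vertices have names of polynomial length, and its edges can be enumerated in polynomial space.

*Proof.* Using temporary variables, bring each assignment into the form $x:=c$, $x:=y$, $x:=y+y'$ or $x:=y\cdot y'$.

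*Guards.* Let $t\ge2$ bound all constants $c$ in tests $E<c$, and let $m$ be the product of all moduli. Put $a\sim b$ if $a=b$, or if $a,b\ge t$ and $a\equiv b \pmod m$. This relation has $t+m$ classes and is compatible with $+$ and $\cdot$. The classes of the variables determine every guard.

The pairs (program location, classes of all variables) therefore form a finite Markov chain. Its paths from the initial pair correspond to the executions, with the same probabilities. Discard transitions of probability $0$.

The classes show which variables equal $0$ or $1$. So on each transition we can rewrite the assignment as a constant, a copy of a positive variable, a sum of two positive variables, or a product of two variables that are at least $2$.

*Live variables.* Along a terminating execution, define sets of *live* variables backwards. At the end, the live variables are the nonzero outputs. Let $L'$ be the live set after a step. If the step assigns to some $x\in L'$, the live set before it is $L'\setminus\{x\}$ together with the operands of the rewritten assignment. Otherwise it is $L'$. By backward induction, live variables are nonzero.

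Add the live set to the state, keeping only the transitions and terminal states that obey these rules. Each terminating execution lifts to exactly one path.

*Registers.* Add to the state a table assigning distinct registers to the live variables. Always allocate the first free register.

An assignment to a variable that is live afterwards becomes a short chain of gates. First fork each operand whose old value is needed again. Then apply const, add or mul. For a copy, just update the table. The first edge of the chain carries the transition probability, and the others have weight $1$. Steps that need no gate become silent edges.

Finally, for each initial live set, add a chain from $\iota$ that loads those values of $\sigma$ by const gates. From each terminal state, add a chain to $\tau$ that emits the nonzero outputs. These chains have weight $1$. Runs now correspond bijectively to terminating executions, with the same weights and outputs. ∎

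If $F=0$, case (R) holds trivially. Otherwise delete all vertices that lie on no run. For any two vertices $u,u'$, the paths from $u$ to $u'$ then have finite total weight. Indeed, a fixed prefix and suffix extend them injectively to runs, and the runs have total weight at most $1$.

Each run unfolds into a circuit. A *wire* $\omega$ is one stay of a number in a register, from the gate that creates it to the gate that consumes it. Its value is $v(\omega)\ge1$.

## 3. The combinatorial dichotomy

A *thread* is a sequence of wires, each an output of the gate that consumes the previous one. Values never decrease along a thread. Call add and mul *arithmetic* gates, and call fork and mul *amplifiers*.

- The *height* of $\omega$ is the largest number of arithmetic gates crossed by a thread ending in $\omega$.
- The *depth* of $\omega$ is the largest number of amplifiers crossed by a thread starting in $\omega$.

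If $c_0\ge2$ bounds the constants of all const gates, induction gives

$$
1+\mathrm{height}(\omega)\ \le\ v(\omega)\ \le\ c_0^{\,2^{\mathrm{height}(\omega)}}. \tag{1}
$$

Fix an integer $M\ge |V|(d+1)^2$, where $V$ is the vertex set. A run is *obstructed* if it contains

- (a) a wire whose height and depth both exceed $M$, or
- (b) a mul gate whose two inputs both have height exceeding $M$.

**Lemma 5.** If some run is obstructed, then $T(r)\ge e^{-C\sqrt r}$ for some $C$ and all $r\ge1$.

*Proof.* Consider the sum of all register contents and all values emitted so far. It never decreases, and its final value is $|\mathrm{out}(\gamma)|$. An amplifier with an input of value $a$ increases it by at least $a-2$. This is clear for fork, and for mul it follows from $ab-a-b\ge a-2$ when $a,b\ge2$.

For each $n\ge1$ we construct a run of length $O(n)$ with $|\mathrm{out}|\ge n(n-1)$.

In case (a), some thread crosses more than $M$ arithmetic gates and then more than $M$ amplifiers. Just before each of these gates, record the current vertex and the register holding the thread. Two of the arithmetic gates have the same record. The part of the run between them is a closed walk that returns the thread to the same register through at least one arithmetic gate. In the same way, a later closed walk takes the thread through an amplifier.

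Traverse each of these two walks $n$ times. The thread reaches a value of at least $n+1$ and then crosses at least $n$ amplifiers. Hence $|\mathrm{out}|\ge n(n-1)$.

In case (b), take two threads witnessing the two heights. Record the vertex and the registers of both threads, using a special symbol for a thread that has not yet begun. There are at most $M$ records. So for each thread there is a closed walk that restores the whole record and takes that thread through an arithmetic gate.

Insert $n$ copies of each walk at its starting point. Both inputs of the mul gate then exceed $n$, so $|\mathrm{out}|\ge n^2$.

These runs have weight at least $e^{-O(n)}$. Take $n=\lceil\sqrt r\rceil+1$. ∎

**Lemma 6.** If no run is obstructed, then (R) holds.

*Proof.* Put $B=c_0^{2^M}$. Call a wire *large* if its value exceeds $B$, and *small* otherwise. By (1), a large wire has height greater than $M$. Therefore every large wire has depth at most $M$, and every mul gate has a small input. Also, if a gate has a large input, all its outputs are large.

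For large wires, define $g(\omega)\in\mathbb N^k$ backwards, according to the gate that consumes $\omega$:

$$
g(\omega)=\begin{cases}
e_j&\text{for }\mathrm{emit}_j,\\
g(\omega')+g(\omega'')&\text{for a fork with outputs }\omega',\omega'',\\
g(\omega')&\text{for an add with output }\omega',\\
b\,g(\omega')&\text{for a mul with output }\omega'\text{ and small input value }b.
\end{cases}
$$

Here $e_j$ is the $j$-th unit vector. By induction, $|g(\omega)|\le B^{\mathrm{depth}(\omega)}\le B^M$.

Tag each small wire with its value and each large wire with (large, $g$). There are finitely many tags. Add the tags of the full registers to the vertices, and keep the edges that obey two rules:

- the forward rule, which determines from the inputs whether each output is large, and its value if it is small;
- the backward rule for $g$ above.

Each run lifts to exactly one run of this finite graph.

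Give each gate the reward

$$
\sum_{\text{large outputs}}v(\omega)g(\omega)-\sum_{\text{large inputs}}v(\omega)g(\omega)+(\text{emitted vector}),
$$

and give silent edges reward $0$. The rewards along $\gamma$ telescope to $\mathrm{out}(\gamma)$. The reward is zero except in three cases:

- $\mathrm{emit}_j$ of a small value $a$ has reward $ae_j$;
- an arithmetic gate with small inputs and a large output $\omega'$ has reward $v(\omega')g(\omega')$;
- an add with one large input, a small input $b$ and output $\omega'$ has reward $b\,g(\omega')$.

In each case the reward lies in $\mathbb N^k$ and is determined by the tags. So $F$ is the path generating function of a finite weighted graph with additive rewards.

Delete the vertices of this graph that lie on no run. Let $H(u)\in(0,\infty)$ be the total weight of the paths from $u$ to $\tau$. Give an edge $u\to u'$ of weight $w$ the probability $wH(u')/H(u)$; this is Doob's transform. We obtain a Markov chain in which $\gamma$ has probability $w(\gamma)/H(\iota)$, so it is absorbed at $\tau$ almost surely. Taking edges as states moves the rewards onto states.

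Thus $F/H(\iota)$ is phase-type, and $H(\iota)$ is the termination probability. The tail is exponential because the rewards are bounded and the absorption time has an exponential tail.

An HB loop simulates this chain with one control variable and $k$ counters. An extra first step leads, with probability $1-H(\iota)$, to a control state that loops forever. ∎

## 4. A local formula for the output

We now write $|\mathrm{out}(\gamma)|$ as a sum of local costs for every run, obstructed or not. This requires infinitely many wire labels. The essential property is that a gate touching a large label has a large cost.

Define the *sensitivity* $s(\omega)\ge1$ of each wire backwards by the following table of pairs $(v,s)$. It is the derivative of $|\mathrm{out}|$ with respect to that wire.

| gate | inputs | outputs |
|---|---|---|
| $\mathrm{const}_c$ | none | $(c,s)$ |
| fork | $(a,s+t)$ | $(a,s),\ (a,t)$ |
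| add | $(a,s),\ (b,s)$ | $(a+b,s)$ |
| mul, $a,b\ge2$ | $(a,bs),\ (b,as)$ | $(ab,s)$ |
| emit | $(a,1)$ | none |

A *local solution* at a gate is any assignment of pairs of positive integers to its wires that fits its row of this table.

Call a pair $(v,s)$ *low* (L) if $v\le s$, and *high* (H) if $v>s$. Its *label* is $v$ if it is low and $-s$ if it is high. Every local solution has two properties.

- **(P1)** From an input to an output, $v$ does not decrease and $s$ does not increase. So a high input makes all outputs high, and a low output makes all inputs low.
- **(P2)** A mul gate has at most one high input, because $b\le a$ implies $b\le as$.

A tuple of labels at a gate is *admissible* if it comes from a local solution.

**Lemma 7.** The circuit of a run has exactly one labelling that is admissible at every gate, namely the true one.

*Proof.* The true labelling is admissible. Conversely, take an admissible labelling, and at each gate fix a local solution inducing it. Call this the witness at that gate.

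*A positive label equals the true value.* Use forward induction. If an output has a positive label, then by (P1) so do all inputs. Their witness values are therefore the true values, and hence so is the witness value of the output.

*A negative label equals minus the true sensitivity.* Use backward induction. If an input has a negative label, then so do all outputs, and their witness sensitivities are true. At a mul gate, the other input has a positive label by (P2), so its witness value is true. These data determine the sensitivity of the input.

*A wire with a negative label is truly high.* Use forward induction, and consider the gate that creates the wire. If some input has a negative label, apply the induction hypothesis and (P1). Otherwise all input values in the witness are true. The wire's witness value and witness sensitivity are then both true, so it is high.

*A wire with a positive label is truly low.* Use backward induction, and consider the gate that consumes the wire. If some output has a positive label, apply the induction hypothesis and (P1). If the gate is a mul whose other input has a negative label, that input is truly high, and (P2) applies. In all other cases, the data determining the wire's sensitivity are true in the witness. Its witness value is true as well, so it is low. ∎

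Define the potential

$$
\varphi(v,s)=\begin{cases}v^2&\text{if }v\le s,\\ 5vs-2s^2&\text{if }v>s.\end{cases}
$$

The *cost* of a local solution is the sum of $\varphi$ over the outputs, minus the sum of $\varphi$ over the inputs, plus five times any emitted value. Every wire is created once and consumed once, so

$$
\sum_{\text{gates of }\gamma}\mathrm{cost}=5\,|\mathrm{out}(\gamma)|. \tag{2}
$$

**Lemma 8.** The cost depends only on the gate and the labels of its wires. It is at least the absolute value of each of these labels.

*Proof.* By (P1) and (P2), the following table lists all cases up to symmetry. For mul we take $a\ge b$.

| gate | types | cost | largest absolute label |
|---|---|---|---|
| const | → L | $c^2$ | $c$ |
| const | → H | $5cs-2s^2\ge3cs$ | $s$ |
| emit | L → | $4$ | $1$ |
| emit | H → | $2$ | $1$ |
| fork | L → LL | $a^2$ | $a$ |
| fork | L → LH | $5at-2t^2\ge3at$ | $a$ |
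| fork | L → HH | $5a(s+t)-2s^2-2t^2-a^2\ge2a^2$ | $a$ |
| fork | H → HH | $4st$ | $s+t$ |
| add | LL → L | $2ab$ | $a+b$ |
| add | LL → H | $5(a+b)s-2s^2-a^2-b^2\ge s^2$ | $s$ |
| add | HL → H | $5bs-b^2\ge4bs$ | $s$ |
| add | HH → H | $2s^2$ | $s$ |
| mul | LL → L | $a^2b^2-a^2-b^2\ge a^2b^2/2$ | $ab$ |
| mul | LL → H | $5abs-2s^2-a^2-b^2\ge abs$ | $\max(a,s)$ |
| mul | HL → H | $2b^2s^2-2s^2-b^2\ge b^2s^2/2$ | $bs$ |

For fork L → HH, use $s,t<a\le s+t$. For add LL → H, use $a,b\le s<a+b$. For mul LL → H, use $s<ab$ and $b\le a\le bs$, which give $s^2,a^2,b^2\le abs$. The other two mul rows use $a,b\ge2$.

Each cost involves only the constant of the gate, values of low wires and sensitivities of high wires. Each is at least the entry in the last column. ∎

## 5. A Pólya–Carlson theorem for local systems

A *local system* with $d$ registers is a finite directed multigraph, with vertex set $Q$, in which each edge $e$ has

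- a weight $w_e\in\mathbb Q$,
- a set $I_e\subseteq\{1,\dots,d\}$ of registers that it *touches*, and
- a partial function $r_e:\mathbb Z^{I_e}\times\mathbb Z^{I_e}\to\mathbb N_{\ge1}$.

We require that, wherever $r_e$ is defined,

$$
r_e(a,b)\ge\max(|a_i|,|b_i|)\qquad\text{for all }i\in I_e. \tag{3}
$$

The *transfer matrix* $A(z)$ is indexed by the states $Q\times\mathbb Z^d$. An edge $e:q\to q'$ contributes $w_ez^{r}$ to the entry $((q,a),(q',b))$ whenever $a$ and $b$ agree outside $I_e$ and $r=r_e(a|_{I_e},b|_{I_e})$ is defined.

We have $A(0)=0$. By (3), each state has only finitely many outgoing transitions with exponent below any given bound. So $A^*=\sum_{n\ge0}A^n$ is a well-defined matrix of formal power series. Their coefficients lie in $\mathbb Z[1/N]$, where $N$ is a common denominator of the weights.

**Theorem 9.** Let $g$ be a finite $\mathbb Q$-linear combination of entries of $A^*$ that converges for complex $|z|<1$. Then $g$ is rational or has the unit circle as a natural boundary.

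### 5.1 Tools

An *analytic element* on a subset of $\mathbb P^1(\mathbb C_p)$ is a uniform limit of rational functions with no poles in that subset. Write $\operatorname{cap}$ for transfinite diameter. We use two published results.

**Fact A** (Pólya–Bertrandias; [12, Théorème 5.4.6]). Let $g\in\mathbb Z[1/N][[z]]$. Suppose that $g(1/y)$ is the expansion at $y=\infty$

- of a holomorphic function on the connected complement of a compact set $K_\infty\subset\mathbb C$, and
- for each prime $p\mid N$, of an analytic element on the complement of a bounded set $K_p\subset\mathbb C_p$.

If $\operatorname{cap}(K_\infty)\prod_{p\mid N}\operatorname{cap}(K_p)<1$, then $g$ is rational.

**Fact B** ([13, §2.2]). Let $\Omega$ be a connected affinoid subset of $\mathbb P^1(\mathbb C_p)$, that is, the complement of finitely many open discs with radii in $p^{\mathbb Q}$. Its analytic elements form a Banach algebra $\mathcal O(\Omega)$ under the supremum norm. A nonzero element has finitely many zeros, and an element without zeros is invertible.

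Fix a prime $p$. All radii below lie in $p^{\mathbb Q}$. For a monic $h\in\mathbb C_p[y]$ with $h(0)=0$, put

$$
K(h,R)=\{y:|h(y)|_p<R^{\deg h}\},\qquad
\Omega(h,R)=\{0\}\cup\{z\ne0:1/z\notin K(h,R)\}.
$$

We call $\Omega(h,R)$ an *$R$-domain*. The set $K(h,R)$ is a finite union of open discs about the roots of $h$. So an $R$-domain is a connected affinoid, and it contains a disc about $0$. For example, $\Omega(y,R)$ is the disc $|z|_p\le1/R$.

We have $\operatorname{cap}K(h,R)\le R$. To see this, write the Vandermonde determinant in the monic basis $y^ih^j$, $0\le i<\deg h$. The basis element of degree $n$ is $O(R^n)$ on $K(h,R)$.

**Lemma 10.** Let $\Omega$ be an $R$-domain, let $Z\subset\Omega\setminus\{0\}$ be finite, and let $R'>R$. Then $\Omega\setminus Z$ contains an $R'$-domain.

*Proof.* Write $\Omega=\Omega(h,R)$ and put $h_n=h^n\prod_{\zeta\in Z}(y-1/\zeta)$. On the bounded set $K(h,R)$ we have $|h_n|_p\le CR^{n\deg h}$, with $C$ independent of $n$. For large $n$ this is less than $R'^{\,\deg h_n}$. Then $K(h_n,R')$ contains $K(h,R)$ and every $1/\zeta$. ∎

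### 5.2 Continuation of the resolvent

Let $\mathcal M(\Omega)$ consist of the state-indexed matrices over $\mathcal O(\Omega)$ whose entries are uniformly bounded and tend to $0$ along each row. Take the supremum of the norms of the entries as norm. By the ultrametric inequality, $\mathcal M(\Omega)$ is a unital Banach algebra.

If $\Omega\subseteq\{|z|_p\le\rho\}$ with $\rho<1$, then (3) gives $A\in\mathcal M(\Omega)$.

**Lemma 11.** Let $\Omega\subseteq\{|z|_p\le\rho\}$ be an $R$-domain, where $\rho<1$, and let $R'>R$. Then $I-A$ has a left inverse in $\mathcal M(\Omega')$ for some $R'$-domain $\Omega'\subseteq\Omega$.

*Proof.* We use induction on $d$. The argument includes the base case $d=0$, in which all sums over $j$ are empty.

*Step 1: freeze one register.* For $1\le j\le d$, let $A_j$ be the part of $A$ contributed by edges that do not touch register $j$. It is a direct sum, over the contents of register $j$, of copies of the transfer matrix of one local system with $d-1$ registers.

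Apply the induction hypothesis to these $d$ systems in turn, using intermediate radii. This gives an $R_1$-domain $\Omega_1\subseteq\Omega$ with $R_1<R'$, and matrices $L_j\in\mathcal M(\Omega_1)$ with

$$L_j(I-A_j)=I.$$

We take $L_j$ to be the corresponding direct sum, so it does not change the contents of register $j$.

*Step 2: invert up to finite rank.* Let $J$ be a large integer. Define diagonal $0$–$1$ matrices as follows.

- $\Pi_j$ selects the states with $|a_j|>J$.
- $D_j$ selects the states for which $j$ is the first index with $|a_j|>J$.
- $D_0$ selects the remaining states, which are finite in number.

Then $D_0+\sum_jD_j=I$, $D_j=D_j\Pi_j$ and $\Pi_jL_j=L_j\Pi_j$. Consequently

$$
\Big(D_0+\sum_jD_jL_j\Big)(I-A)=I-\Delta-D_0A,
\qquad
\Delta=\sum_jD_jL_j\Pi_j(A-A_j). \tag{4}
$$

Every transition in $\Pi_j(A-A_j)$ touches register $j$ while $|a_j|>J$. By (3),

$$\|\Pi_j(A-A_j)\|\le\rho^J\max_e|w_e|_p .$$

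The $L_j$ do not depend on $J$, so we can choose $J$ with $\|\Delta\|<1$. Then $Y=(I-\Delta)^{-1}$ exists in $\mathcal M(\Omega_1)$.

Multiply (4) on the left by $Y$. The right side becomes $I-UV$, where $U=YD_0$ and $V=D_0A$. It remains to invert $I-UV$.

*Step 3: invert the finite part.* The matrix $I-VU=I-D_0AYD_0$ is the identity outside one finite block. Let $\delta\in\mathcal O(\Omega_1)$ be the determinant of this block. Since $A(0)=0$, we have $\delta(0)=1$.

By Fact B, $\delta$ has finitely many zeros. By Lemma 10, some $R'$-domain $\Omega'\subseteq\Omega_1$ avoids them. On $\Omega'$ the element $\delta$ is invertible, and hence so is $I-VU$. Therefore $I-UV$ has the inverse $I+U(I-VU)^{-1}V$ in $\mathcal M(\Omega')$. ∎

### 5.3 Proof of Theorem 9

Fix a prime $p$ and a radius $R'>1$. Choose $1<R<R'$ and apply Lemma 11 to the disc $\Omega(y,R)$. We obtain a left inverse $L$ of $I-A$ on an $R'$-domain.

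On a sufficiently small disc about $0$ we have $\|A\|<1$, so $L=\sum_nA^n$ there. Hence the Taylor series of the entries of $L$ are the entries of $A^*$. It follows that $g(1/y)$ extends to an analytic element outside a bounded set $K_p$ with $\operatorname{cap}(K_p)\le R'$. Here $R'$ can be taken arbitrarily close to $1$.

Suppose that $g$ continues holomorphically across some point of the complex unit circle. Then $g(1/y)$ is holomorphic outside a set $K_\infty$ obtained from the closed unit disc by removing a small open disc centred on its boundary. As in the classical Pólya–Carlson theorem, $\operatorname{cap}(K_\infty)<1$.

Choose $N$ with $g\in\mathbb Z[1/N][[z]]$. For the finitely many primes $p\mid N$, choose the radii $R'$ so close to $1$ that the product in Fact A is less than $1$. Then $g$ is rational. ∎

## 6. Proofs of the main results

### Proof of Theorem 1

The two tail bounds exclude each other. If no run is obstructed, Lemma 6 gives (R). Whether a run is obstructed does not depend on the positive edge weights, which gives the last assertion of the theorem.

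Suppose some run is obstructed. Lemma 5 gives the tail bound in (N), so $f$ has radius of convergence exactly $1$. Also $|f|\le1$ on the unit disc. A rational function bounded on the open unit disc has no pole on the closed disc, so its radius of convergence exceeds $1$. Hence $f(z)$ and $f(z^5)$ are not rational, and neither is $F$.

Now assume that the biases are rational. Let $W$ be the weight matrix of the silent edges of the circuit automaton. By the remark after Lemma 4, $W^*=\sum_nW^n$ converges. It equals $(I-W)^{-1}$, so its entries are rational.

Build a local system on the same vertices and registers. A full register holds the label of its wire, and an empty register holds $0$. For each gate edge $u\to u'$ of weight $w$ and each vertex $u''$, include an edge $e:u\to u''$ of weight $wW^*_{u',u''}$. It touches the input and output registers of the gate.

Let $r_e(a,b)$ be defined when $a$ vanishes on the output registers, $b$ vanishes on the input registers, and the remaining entries form an admissible tuple of labels. Its value is the cost of that tuple. By Lemma 8, this is well defined and satisfies (3).

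By Lemma 7, each run has exactly one admissible labelling. By (2), its total cost is $5|\mathrm{out}(\gamma)|$. Regrouping nonnegative terms therefore gives

$$
f(z^5)=\sum_uW^*_{\iota,u}\;A^*_{(u,0),(\tau,0)}(z).
$$

By Theorem 9, the unit circle is a natural boundary of $f(z^5)$, and hence of $f$.

Algebraic series are D-finite, and if $F$ is D-finite then so is $F(z,\dots,z)$ [14]. A univariate D-finite function has only finitely many singularities. So $F$ is neither algebraic nor D-finite. ∎

For example, let $E\in\mathbb N[n_1,\dots,n_r]$ have degree at least $2$. Evaluating $E$ at independent geometric variables gives a distribution without an exponential tail. Hence $\sum_n2^{-|n|}z^{E(n)}$ has the unit circle as a natural boundary.

### Proof of Theorem 2

*Upper bound.* $F$ is non-rational exactly when an obstructed run exists. By Lemma 4 we may take $M=2^{\mathrm{poly}}$. Guess a run edge by edge, together with one or two threads witnessing (a) or (b). Store only the current vertex, the registers holding the threads, and counters up to $M+1$. This uses polynomial space, and Savitch's theorem applies.

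Apart from the constants in its initial gates, the automaton depends on $\sigma$ only through the $\sim$-classes of its entries. Obstruction does not depend on those constants. So for the all-inputs problem it suffices to guess an input with entries below $t+m$.

*Lower bound.* A deterministic polynomial-space Turing machine on a given word is simulated by a subtraction-free program of polynomial size. Use one variable for each tape cell and one each for the head and the state. Only constant assignments and comparisons with constants are needed.

Let the program initialise all its variables. If the machine accepts, output the square of a geometric variable, and otherwise output $0$. The PGF is rational exactly when the machine does not accept. Both problems are therefore PSPACE-hard.

*Computability.* The construction in Lemma 6 is effective, and $F$ is obtained from the resulting chain by solving a finite linear system. ∎

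### Proof of Corollary 3

Suppose the program has $\ell$ variables. Prefix it with loops that independently set each variable to $n$ with probability $2^{-n-1}$, and copy these values into fresh output variables. The new program is subtraction-free, and its PGF is $2^{-\ell}\mathcal K(U/2,X)$.

Apply Theorem 2. If this PGF is not rational, the program differs from every rational specification. Otherwise compute it and compare the two rational functions. ∎

### Why the restrictions are needed

**Proposition 12.** Theorem 1 fails if the language is extended by any one of the following:

1. decrements;
2. guards $x<y$;
3. sums of $x$ i.i.d. samples, where $x$ is a variable.

With extension 1 or 2, rationality of $F$ is undecidable.

*Proof.* The function $(1-\sqrt{1-z^2})/z$ is algebraic and not rational. It is the PGF of the time a symmetric random walk takes to go from $1$ to $0$, as in the random-walk example of [1]. The walk can be programmed with decrements. It can also be stored as the difference of two increasing variables and tested with $x<y$. The same function solves $f=z(1+f^2)/2$, so it is the PGF of the total progeny of a branching process with $0$ or $2$ equally likely children. Extension 3 can program this process.

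Extensions 1 and 2 each simulate two-counter machines. Follow such a simulation by a program that outputs the square of a geometric variable. The PGF is $0$ if the machine does not halt, and non-rational if it does. ∎

The natural-boundary assertion is proved here only for rational biases. I do not know whether it holds for all real biases. The rest of Theorem 1 holds for arbitrary real biases.
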